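# Moving patterns and travelling fronts in the nonlocal Fisher–KPP equation with a symmetric kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether symmetric competition forces the patterns of the nonlocal Fisher–KPP equation to be stationary, and we show that it does not. By making several Fourier modes critical at once, we construct drifting periodic patterns. We then prove that every smooth flow on a closed manifold is reproduced, up to an arbitrarily small $C^1$ error, on an attracting invariant manifold of spatially periodic solutions. The kernels are even and can be taken arbitrarily close to a Gaussian. Hence the equation has no Lyapunov functional in general, and it has stable oscillations and chaotic attractors. On the other hand, no pattern can keep pace with an invasion front. For every even kernel with a finite first moment and every growth rate, every travelling front tends to $1$ in its wake, even when $1$ is Turing unstable. This settles, for even kernels, a question left open by Berestycki, Nadin, Perthame and Ryzhik.

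## 1. Introduction

This paper concerns the motion of patterns under symmetric nonlocal competition. We work with bounded non-negative solutions of
$$
\partial_t u=\partial_x^2u+\mu\,u\,(1-\phi*u),\qquad x\in\mathbb R, \tag{1.1}
$$
where $\mu>0$ and $\phi$ is an even probability density. The constant solutions are $0$ and $1$, and the linearization at $1$ has the real symbol $-k^2-\mu\hat\phi(k)$. Britton [5] observed that $1$ can lose stability when $\hat\phi$ changes sign. Periodic steady states were constructed by Hamel and Ryzhik [12] and by Faye and Holzer [9]. Kuehn and Tkachov [20] obtained them, together with their stability, for the equation with nonlocal dispersal. Moving patterns are known to appear when the kernel is asymmetric or contains a delay [3, 5, 7]. For even kernels two basic questions have remained.

*Does every solution settle down to a steady state?* Without diffusion, the symmetry of $\phi$ provides a Lyapunov functional [19, 21]. With diffusion there is one if $\hat\phi\ge0$, see [4, 25], and there is one for a modified competition term [18]. Cycles do occur in selection–mutation models with finitely many types [17]. For (1.1) we know of neither a proof nor a counterexample, even for spatially periodic data.

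*What lies behind a travelling front?* A front is a bounded positive solution $u(x-ct)$ with
$$
u(+\infty)=0,\qquad \liminf_{x\to-\infty}u(x)>0. \tag{1.2}
$$
Berestycki, Nadin, Perthame and Ryzhik [4] proved that fronts exist exactly for $c\ge2\sqrt\mu$. They obtained $u(-\infty)=1$ when $\mu$ is small or $\hat\phi>0$, and left the general case open. The computations of Nadin, Perthame and Tang [22] indicated that the limit can be $1$ even when this state is unstable. Alfaro and Coville [1] proved this for speeds above a threshold depending on $\mu$ and $\phi$. Further sufficient conditions are given in [8, 14].

We show that the answer to the first question is no, and that the answer to the second is always the state $1$.

Our starting point is the method of [20], and of [9] before it. One imposes conditions on the Fourier transform of the kernel which make one pair of modes critical, and reduces the equation to that pair. The cubic coefficient of the reduced equation then involves the value of $\hat\phi$ at the second harmonic. We make $N$ pairs critical and treat the values of $\hat\phi$ at their sums and differences as free parameters. There are $N^2$ of these. They control all $N^2$ cubic coefficients, and all the remaining modes can be kept stable.

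Section 2 explains how to prescribe these values. In Section 3 a Lyapunov–Schmidt reduction with two critical pairs yields periodic patterns that drift. Section 4 contains the main construction, an attracting manifold with prescribed dynamics, and Section 5 gives examples. In Section 6 we compare with the one-mode bifurcation and isolate the term which breaks the gradient structure. In Section 7 we show that this term is harmless at speeds $|c|\ge2\sqrt\mu$, which answers the second question. That last argument is elementary and uses no bifurcation theory.

Drift caused by a resonance of two modes is a familiar effect in systems with $O(2)$ symmetry [6]. The realization of vector fields on invariant manifolds, with spatially varying coefficients as parameters, was developed by Poláčik, Vakulenko and others [24, 26]. In contrast, (1.1) is invariant under translations and reflection, and its nonlinearity is fixed.

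## 2. Assumptions

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\hat\phi(k)=\int_{\mathbb R}\phi(x)e^{-ikx}\,dx$. By $H^1_\ell$ we denote the real $\ell$-periodic functions of class $H^1$. All our kernels satisfy
$$
\phi\ge0,\qquad \phi(-x)=\phi(x),\qquad \int_{\mathbb R}\phi\,dx=1,\qquad \int_{\mathbb R}|x|\phi\,dx<\infty. \tag{A1}
$$
The constructions start from a reference kernel $\phi_0$ such that
$$
\phi_0\text{ satisfies (A1)},\qquad \phi_0\text{ is continuous},\qquad \phi_0(x)\le \frac{C}{1+x^2}. \tag{A2}
$$
An *$\eta$-modification* of $\phi_0$ is a kernel $\chi\phi_0$ which satisfies (A1), where $\chi$ is continuous and periodic and $|\chi-1|\le\eta$.

For $\ell>0$ put
$$
\kappa=\frac{2\pi}{\ell},\qquad \nu=\frac{\mu}{\kappa^2},\qquad \Pi_\ell(x)=\ell\sum_{j\in\mathbb Z}\phi_0(x+j\ell).
$$

**Lemma 2.1.** *Let (A2) hold, $\eta\in(0,1)$ and $\beta>0$. For every sufficiently small $\ell$ there is $\mu_0$ with the following property. If $\mu\ge\mu_0$ and $(b_n)_{n\ge1}$ is a finitely supported real sequence with $\sum|b_n|\le\beta$, then*
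$$
\phi(x)=\frac{\phi_0(x)}{\Pi_\ell(x)}\Big(1+\frac2\nu\sum_{n\ge1}b_n\cos n\kappa x\Big) \tag{2.1}
$$
*is an $\eta$-modification of $\phi_0$, and $\nu\hat\phi(n\kappa)=b_n$ for all $n\ge1$.*

*Proof.* The function $\Pi_\ell$ is even and continuous. It is a Riemann sum for $\int\phi_0$, so by (A2) it tends to $1$ uniformly as $\ell\to0$. For fixed $\ell$, the bracket in (2.1) tends to $1$ uniformly as $\mu\to\infty$. Finally, $\ell\sum_j\phi(x+j\ell)$ equals this bracket. Taking Fourier coefficients gives $\int\phi=1$ and the stated values of $\hat\phi$. ∎

Set $b_0=\nu$ and $b_{-n}=b_n$. For the kernel (2.1), write an $\ell$-periodic function as
$$
u(t,x)=1+v(\kappa^2t,\kappa x),\qquad v=\sum_{n\in\mathbb Z} v_ne^{inx}.
$$
Then (1.1) becomes
$$
\dot v_n=-d_nv_n-\sum_{p+q=n}b_q\,v_pv_q,\qquad d_n:=n^2+b_n. \tag{2.2}
$$
We write $\tau_n=1/d_n$ whenever $d_n\ne0$. At the bifurcation point we require that, for some positive integers $k_1<\dots<k_N$,
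$$
d_{k_1}=\dots=d_{k_N}=0,\qquad d_n>0\ \text{ for all other }n\ge0. \tag{A3}
$$
The critical amplitudes are $A_j=v_{k_j}$, and $\sigma_j=-d_{k_j}$ are their growth rates.

We use two standard results. The first is the centre manifold theorem with parameters and symmetries, together with the reduction principle; see [15, Chapter 6] and [13, Chapters 2–3].

**Theorem 2.2.** *Let $b^0$ satisfy (A3), and let finitely many of the $b_n$ vary near $b^0$. There is a $C^7$ map $h(A,b)$, defined for small $A\in\mathbb C^N$ and with values in the non-critical modes, such that $h=O(|A|^2)$ and the graph*
$$
v=\sum_j\big(A_je^{ik_jx}+\bar A_je^{-ik_jx}\big)+h(A,b)
$$
*is locally invariant under (2.2). The map $h$ and the reduced equation $\dot A=F(A,b)$ commute with translations and with the reflection. A compact invariant subset of the graph that is asymptotically stable for the reduced equation is asymptotically stable in $H^1_{2\pi}$. The same holds within the even functions, for which $A\in\mathbb R^N$.*

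A closed invariant $C^1$ manifold of a vector field is *normally attracting* if the linearized flow contracts its normal bundle exponentially, and at a higher rate than it contracts tangent vectors. The second result is taken from [10, 11, 16].

**Theorem 2.3.**

(a) *A normally attracting manifold is asymptotically stable. Every vector field sufficiently $C^1$-close to the given one has a normally attracting manifold that is $C^1$-close to the given manifold.*

(b) *Consider a smooth system $\dot x=P(x,y)$, $\delta\dot y=Y(x,y)$ for $x$ near a compact box $K$. Suppose that $Y(x,y_0(x))=0$, with $y_0$ smooth, and that the spectrum of $D_yY(x,y_0(x))$ lies in the open left half-plane. For small $\delta>0$ there is a locally invariant graph $y=y_\delta(x)$, with $y_\delta\to y_0$ in $C^1(K)$ as $\delta\to0$. The linearized flow contracts the directions transverse to this graph at a rate of order $1/\delta$.*

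## 3. Existence of drifting patterns

Since the symbol is real, the constant state has no oscillatory instability. Nevertheless, moving patterns branch off from it.

**Theorem 3.1.** *Let (A2) hold and $\eta\in(0,1)$. For small $\ell$, large $\mu$ and all small $\varepsilon>0$ there is an $\eta$-modification of $\phi_0$ for which (1.1) has an $\ell$-periodic solution $U(x-ct)$ with*
$$
U(x)=1+2\varepsilon\cos\kappa x+\frac{2\varepsilon}{\sqrt{15}}\sin3\kappa x+O(\varepsilon^2),\qquad c=\frac{\sqrt{15}}{33}\,\kappa\,\varepsilon^2+O(\varepsilon^3).
$$

*Proof.* We use Lemma 2.1 with $\beta=12$ and
$$
b_1=-1-\sigma_1,\qquad b_2=\tfrac32,\qquad b_3=-9-\sigma_3,\qquad b_n=0\quad(n\ge4).
$$
A solution of (2.2) travelling with speed $\gamma$ satisfies
$$
(in\gamma-d_n)v_n-\sum_{p+q=n}b_qv_pv_q=0,\qquad n\in\mathbb Z. \tag{3.1}
$$
The left-hand side defines a smooth map from $H^2(\mathbb T)$ to $L^2(\mathbb T)$, depending on $(\sigma_1,\sigma_3,\gamma)$. At the origin its linearization vanishes on the modes $\pm1,\pm3$ and is invertible on the others.

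Write $A=v_1$, $C=v_3$ and $Z=(A,C)$. The implicit function theorem solves the equations with $n\ne\pm1,\pm3$ for the remaining modes, which are of order $|Z|^2$. Only even modes occur at that order. At zero parameters we have $\tau_2=\frac2{11}$ and
$$
v_2=\tfrac2{11}\big(A^2+10\,C\bar A\big)+O(|Z|^3).
$$
The equations for $n=1$ and $n=3$ become
$$
\begin{aligned}
(\sigma_1+i\gamma)A+A\,q_1(|A|^2,|C|^2)+\beta_1\bar A^2C&=R_1,\\
(\sigma_3+3i\gamma)C+C\,q_3(|A|^2,|C|^2)+\beta_3A^3&=R_3 .
\end{aligned}
$$
Here $q_1,q_3$ are real linear forms, and $R_1,R_3$ are smooth and of order $|Z|^3(|Z|+|\sigma_1|+|\sigma_3|+|\gamma|)$. The two resonant terms come from $-(b_1+b_2)v_2\bar A-(b_2+b_3)\bar v_2C$ and from $-(b_1+b_2)v_2A$, respectively. Hence
$$
\beta_1=-\tfrac12\cdot\tfrac{20}{11}+\tfrac{15}2\cdot\tfrac2{11}=\tfrac5{11},\qquad \beta_3=-\tfrac12\cdot\tfrac2{11}=-\tfrac1{11}.
$$

Now put $A=\varepsilon$, $C=i\varepsilon\rho$, $\gamma=\varepsilon^2\tilde\gamma$ and $\sigma_j=\varepsilon^2\tilde\sigma_j$, with $\rho\ne0$ real. Divide the two equations by $\varepsilon^2A$ and $\varepsilon^2C$. The resulting system extends smoothly to $\varepsilon=0$, where it reads
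$$
\tilde\sigma_j+q_j(1,\rho^2)=0\quad(j=1,3),\qquad \tilde\gamma+\beta_1\rho=0,\qquad 3\tilde\gamma-\frac{\beta_3}{\rho}=0 .
$$
It is solved by $\rho=-1/\sqrt{15}$ and $\tilde\gamma=\sqrt{15}/33$. The Jacobian determinant of the last two equations with respect to $(\tilde\gamma,\rho)$ is $-6\beta_1\neq0$. The implicit function theorem therefore gives a solution $(\tilde\sigma_1,\tilde\sigma_3,\tilde\gamma,\rho)$ for small $\varepsilon$. In the original variables the speed is $c=\kappa\gamma$. ∎

## 4. Stable patterns with prescribed dynamics

With more critical modes we can prescribe the motion and also make it stable.

**Theorem 4.1.** *Let (A2) hold, let $f$ be a smooth vector field on a closed manifold $M$, and let $\eta\in(0,1)$. There is $N\in\mathbb N$ such that, for small $\ell$ and all sufficiently large $\mu$, some $\eta$-modification of $\phi_0$ has the following properties.*

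(i) *Within the even functions in $H^1_\ell$, equation (1.1) has an asymptotically stable invariant $C^1$ manifold diffeomorphic to $M$. After a constant rescaling of time, the flow on it is generated by a vector field $\tilde f$ on $M$ with $\|\tilde f-f\|_{C^1}\le\eta$.*

(ii) *The same is true in the whole space $H^1_\ell$, with $M\times\mathbb T^N$ and $(f,0)$ in place of $M$ and $f$. The $M$-coordinate is a function of the moduli of finitely many Fourier coefficients of $u$.*

*Both manifolds consist of functions with $|u-1|\le\eta$.*

**Corollary 4.2.** *If $f$ has no zeros and $\eta$ is small, there is a non-empty open set of positive initial data in $H^1_\ell$ whose $\omega$-limit sets contain no steady state and no travelling wave.*

*Proof.* Take positive data in the basin of the manifold in (ii). Along a steady state or a travelling wave, the moduli of all Fourier coefficients are constant. On the manifold, the $M$-coordinate moves with non-zero velocity. ∎

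The proof of the theorem passes through the system
$$
\dot r_i=X_i(r):=r_i\Big(s_i+\sum_{j=1}^NG_{ij}r_j+r_i^2\Big),\qquad r\in(0,\infty)^N. \tag{4.1}
$$
We first show that (2.2) can imitate every system of this form.

**Lemma 4.3.** *For each $N$ there are $\nu_N$ and $\beta_N$ with the following property. Let $\nu\ge\nu_N$, $s\in\mathbb R^N$, $G\in\mathbb R^{N\times N}$ and $\delta>0$, and let $K\subset(0,\infty)^N$ be compact. For all small $\varepsilon>0$ there are coefficients with $\sum_{n\ge1}|b_n|\le\beta_N$ such that (2.2) has a centre manifold as in Theorem 2.2 on which, in the coordinates*
$$
A_j=\sqrt{\varepsilon r_j}\,e^{i\theta_j},\qquad (r,\theta)\in K\times\mathbb T^N,
$$
*and after a constant rescaling of time, the reduced vector field is $\delta$-close in $C^1$ to $(X(r),0)$.*

*Proof.* Take $k_j=10^j$. Then
$$
\sum_jn_jk_j\ne0\qquad\text{whenever } n\in\mathbb Z^N,\quad 0<\sum_j|n_j|\le9, \tag{4.2}
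$$
because otherwise the first non-zero $n_j$ would be divisible by $10$. In particular, the positive integers
$$
k_j,\qquad 2k_j,\qquad 3k_j,\qquad k_i\pm k_j\quad(i>j)
$$
are pairwise distinct. We set $b_n=0$ for all other $n\ge1$. As parameters we use the growth rates $\sigma_j$ and the positive numbers $\tau_{2k_j}$, $\tau_{3k_j}$, $\tau_{k_i\pm k_j}$. Assumption (A3) holds when $\sigma=0$.

*Step 1: the form of the reduced equation.* By translation invariance, a monomial $A^\alpha\bar A^{\alpha'}$ can occur in the Taylor expansion of $F_i$ only if $(\alpha-\alpha')\cdot k=k_i$. For degrees up to five, (4.2) then forces $\alpha-\alpha'=e_i$. By the reflection symmetry, the coefficients are real. Thus
$$
F_i=A_i\Big(\sigma_i+\sum_jg_{ij}|A_j|^2+Q_i\big(|A_1|^2,\dots,|A_N|^2\big)\Big)+R_i, \tag{4.3}
$$
where the $Q_i$ are real quadratic forms. The coefficients are $C^1$ in the parameters, and $R_i=O(|A|^6)$, $D_AR_i=O(|A|^5)$ uniformly.

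We compute the coefficients at $\sigma=0$, where $b_{k_j}=-k_j^2$ and $F=O(|A|^3)$. On the centre manifold,
$$
F_i=-\sum_{p+q=k_i}b_qv_pv_q,\qquad d_nv_n+D_Av_n\cdot F=-\sum_{p+q=n}b_qv_pv_q\quad(n\text{ non-critical}). \tag{4.4}
$$

*Step 2: the cubic terms.* Put $\Sigma_{ij}=k_i^2+k_j^2$. To second order, (4.4) gives, for $i\neq j$,
$$
v_0=\frac2\nu\sum_jk_j^2|A_j|^2,\qquad v_{2k_j}=k_j^2\tau_{2k_j}A_j^2,
$$
$$
v_{k_i+k_j}=\Sigma_{ij}\tau_{k_i+k_j}A_iA_j,\qquad v_{k_i-k_j}=\Sigma_{ij}\tau_{k_i-k_j}A_i\bar A_j .
$$
We insert these into $F_i$ and use $b_n=\tau_n^{-1}-n^2$. The result is
$$
\begin{aligned}
g_{ii}&=5k_i^4\tau_{2k_i}-3k_i^2+\frac2\nu k_i^4,\\
g_{ij}&=\Sigma_{ij}\sum_{\pm}\Big[\big(k_j^2+(k_i\pm k_j)^2\big)\tau_{k_i\pm k_j}-1\Big]-2k_j^2+\frac2\nu k_i^2k_j^2\qquad(i\ne j).
\end{aligned}
\tag{4.5}
$$
Consider the map
$$
(\tau_{2k_j},\ \tau_{k_i\pm k_j})\ \longmapsto\ \Big(g_{ij}-\frac2\nu k_i^2k_j^2\Big)_{i,j}.
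$$
It is affine and does not depend on $\nu$. It is a bijection of $\mathbb R^{N^2}$, because the block which sends $(\tau_{k_i+k_j},\tau_{k_i-k_j})$ to $(g_{ij},g_{ji})$ has determinant
$$
4k_ik_j\,\Sigma_{ij}^2\,(k_i^2-k_j^2)\neq0.
$$
It vanishes at the point
$$
\tau_{2k_j}=\frac{3}{5k_j^2},\qquad \tau_{k_i+k_j}=\tau_{k_i-k_j}=\frac1{\Sigma_{ij}}, \tag{4.6}
$$
all of whose coordinates are positive.

Choose $\nu_N$ so that, for $\nu\ge\nu_N$, the equation $g=0$ has its solution $\tau^0$ within ten per cent of (4.6) in each coordinate. Every matrix $g$ near zero is then attained by positive parameters near $\tau^0$. From now on $\nu$ is fixed.

*Step 3: the quintic terms.* We determine how $Q$ depends on $\tau_{3k_j}$, with the parameters of Step 2 equal to $\tau^0$. In (4.4), the number $b_{3k_j}$ only multiplies $v_{\pm3k_j}$. By (4.2), the only monomial of degree at most four in $v_{3k_j}$ is $A_j^3$. Hence every quintic term of $F$ that depends on $b_{3k_j}$ is divisible by $A_j^3$ or $\bar A_j^3$. By (4.3), the only such term is $A_j|A_j|^4$ in $F_j$.

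To find its coefficient, we set the other amplitudes equal to zero and drop the index $j$. Put
$$
a=-(b_k+b_{2k})=5k^2-\tau_{2k}^{-1},
$$
which is positive by the choice of $\nu_N$. To leading order, $v_{3k}=ak^2\tau_{2k}\tau_{3k}A^3$. This mode enters $F$ in two ways:

- directly, through the term $-(b_{2k}+b_{3k})v_{3k}\bar v_{2k}$;
- through the term $a\,v_{2k}\bar A$, since $v_{2k}$ contains the quartic term $-\tau_{2k}(b_k+b_{3k})v_{3k}\bar A$.

We have $b_{2k}=k^2-a$ and $b_{3k}=\tau_{3k}^{-1}-9k^2$. The two contributions therefore add up to
$$
ak^2\tau_{2k}^2\Big[k^2(8k^2+11a)\,\tau_{3k}-(k^2+a)\Big]A|A|^4 .
$$
Consequently
$$
Q_j(\rho)=c_j\tau_{3k_j}\rho_j^2+Q_j^0(\rho),
$$
where $c_j>0$ and $Q^0_j$ do not depend on $\tau_{3k_1},\dots,\tau_{3k_N}$.

*Step 4: scaling.* Set $\tau_{3k_j}=L/c_j$. Fix $L$ so large that all $\tau_{3k_j}\ge1$ and that the vector field $\big(L^{-1}r_jQ_j^0(r)\big)_j$ has $C^1(K)$ norm at most $\delta/2$. Apply Theorem 2.2 at this parameter point, with $\sigma=0$ and $\tau^0$.

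Now take $\sigma=L\varepsilon^2s$, and move the parameters of Step 2 by $O(\varepsilon)$ so that (4.5) equals $L\varepsilon G$. The actual coefficients in (4.3) are then $g=L\varepsilon G+O(\varepsilon^2)$, and $Q$ changes by $O(\varepsilon)$. In the time variable $2L\varepsilon^2t$, the reduced equation reads
$$
\dot r_i=X_i(r)+L^{-1}r_iQ_i^0(r)+O(\varepsilon^{1/2}),\qquad \dot\theta_i=O(\varepsilon^{1/2}),
$$
with errors measured in $C^1(K\times\mathbb T^N)$. For small $\varepsilon$, this is $\delta$-close to $(X,0)$.

Finally, all the $\tau_n$ that we have chosen are bounded below in terms of $N$ alone, and $|\sigma_j|\le1$ for small $\varepsilon$. So $\sum_{n\geq1}|b_n|$ is bounded by a constant $\beta_N$. ∎

Next we show that systems of the form (4.1) contain arbitrary dynamics.

**Lemma 4.4.** *Let $M$, $f$ and $\eta$ be as in Theorem 4.1. There are $N$, $s$, $G$, a smooth map $\varpi$ from an open subset of $(0,\infty)^N$ to $M$, and a $C^1$ section $\iota_0$ of $\varpi$, such that $\iota_0(M)$ is a normally attracting manifold of (4.1). Moreover, the induced vector field $(D\varpi\,X)\circ\iota_0$ is $\eta/2$-close to $f$ in $C^1$.*

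*Proof.* Embed $M$ in the interior of a compact box $K_0\subset(0,\infty)^n$. Let $\pi$ be the nearest-point projection onto $M$, and let $f_0$ be a smooth extension of $f$. Choose a smooth vector field $\hat f$ on $K_0$ which equals $f_0(x)-\Gamma\,(x-\pi(x))$ near $M$. The flow on $M$ does not depend on $\Gamma$, whereas the normal bundle is contracted at a rate at least $\Gamma-C$. So $M$ is normally attracting for $\hat f$ once $\Gamma$ is large.

For $0<z<\frac14$ let
$$
S(z)=\tfrac12\big(1-\sqrt{1-4z}\big).
$$
Then $0<S<\frac12$ and $z-S+S^2=0$, and all derivatives of $S$ are positive.

Consider the functions $S\circ l$, where $l$ is affine and $l(K_0)\subset(0,\frac14)$. Their linear span is dense in $C^1(K_0)$, by an argument familiar from neural networks [23]. Indeed, taking difference quotients in $\xi$ shows that the closure of the span contains
$$
\partial_\xi^\alpha S\big(\tfrac18+\xi\cdot x\big)\big|_{\xi=0}=S^{(|\alpha|)}\big(\tfrac18\big)\,x^\alpha
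$$
for every multi-index $\alpha$. Thus it contains all polynomials.

We can therefore choose affine functions $l_1,\dots,l_m$ as above, and numbers $C_{ij}$, such that the vector field with components
$$
x_i\Big(\sum_jC_{ij}S(l_j(x))+x_i^2\Big) \tag{4.7}
$$
is as close to $\hat f$ in $C^1(K_0)$ as we wish. For $\Lambda>0$ consider the system
$$
\dot x_i=x_i\Big(\sum_jC_{ij}y_j+x_i^2\Big),\qquad \dot y_j=\Lambda^2y_j\big(l_j(x)-y_j+y_j^2\big).
$$
In the variables $r=(x,\Lambda y)$ it has the form (4.1), with $N=n+m$.

The fast equations have the equilibrium $y_j=S(l_j(x))$, with eigenvalues $\Lambda^2y_j(2y_j-1)<0$. By Theorem 2.3(b), for large $\Lambda$ there is a locally invariant graph over $K_0$. The vector field on it tends to (4.7) in $C^1$ as $\Lambda\to\infty$.

By Theorem 2.3(a), this vector field has a normally attracting manifold $C^1$-close to $M$. That manifold is the image of a section of $\pi$, and the vector field which it induces on $M$ is $C^1$-close to $f$. The directions transverse to the graph are contracted at a rate of order $\Lambda^2$, while the rates within the graph stay bounded. Hence the lift of the manifold to the graph is normally attracting in $\mathbb R^N$. We take $\varpi(r)=\pi(x)$. ∎

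*Proof of Theorem 4.1.* Take $N,s,G,\varpi,\iota_0$ from Lemma 4.4, and let $K$ be a compact neighbourhood of $\iota_0(M)$ in the domain of $\varpi$. The manifold $\iota_0(M)\times\mathbb T^N$ is normally attracting for $(X,0)$.

By Theorem 2.3(a), every vector field $Y$ which is $\delta$-close to $(X,0)$ in $C^1$, with $\delta$ small, has an asymptotically stable invariant manifold $C^1$-close to this one. We parametrize it by a section $\iota$ of $\varpi\times\mathrm{id}$. The induced vector field on $M\times\mathbb T^N$ is
$$
\big(D(\varpi\times\mathrm{id})\,Y\big)\circ\iota .
$$
It depends continuously on $Y$ and $\iota$ in $C^1$, so it is $\eta$-close to $(f,0)$ if $\delta$ is small. The same statements hold for perturbations of $X$ itself. We fix $\delta$ accordingly.

Choose $\ell$ and $\mu_0$ by Lemma 2.1 with $\beta=\beta_N$, and increase $\mu_0$ so that $\mu_0\ge\kappa^2\nu_N$. For $\mu\ge\mu_0$, take the coefficients given by Lemma 4.3 and the corresponding kernel (2.1). The reduced equation has an invariant manifold as above, and by Theorem 2.2 it is asymptotically stable in $H^1_\ell$. This proves (ii).

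The set $\{\theta=0\}$ consists of even functions and is invariant. On it, the reduced vector field is $\delta$-close to $X$, and (i) follows in the same way. Both manifolds lie within $O(\varepsilon^{1/2})$ of the constant $1$ in $H^1_\ell$, which gives the last assertion. ∎

**Remark 4.5.** As in [20], stability refers to perturbations with the same spatial period. We make no claim about localized perturbations on the line.

## 5. Examples

**Example 5.1 (kernels close to a Gaussian).** Let $\phi_0$ be the standard Gaussian. For this kernel, every positive periodic solution satisfies
$$
\frac{d}{dt}\int_0^\ell(u-1-\ln u)\,dx=-\int_0^\ell\frac{(\partial_xu)^2}{u^2}\,dx-\mu\int_0^\ell(u-1)\,\phi_0*(u-1)\,dx .
$$
Since $\hat\phi_0>0$, the right-hand side is negative unless $u\equiv1$. So no pattern persists, whatever the value of $\mu$.

By Poisson summation,
$$
\Pi_\ell(x)=1+2\sum_{n\ge1}e^{-n^2\kappa^2/2}\cos n\kappa x,
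$$
which tends to $1$ in $C^2$ as $\ell\to0$. The bracket in (2.1) involves a fixed finite set of modes with bounded coefficients, so it tends to $1$ in $C^2$ as $\mu\to\infty$. The kernels in Theorems 3.1 and 4.1 can therefore be taken smooth, even and strictly log-concave, with an arbitrarily small relative deviation from the Gaussian.

**Example 5.2 (oscillations).** Let $M$ be a circle and $f$ the unit vector field. Theorem 4.1(i) gives a non-stationary solution that is periodic in space and in time. It is orbitally asymptotically stable among even solutions of the same period. For this kernel, no functional on $H^1_\ell$ can decrease strictly along all non-stationary positive solutions.

**Example 5.3 (chaos).** Let $M$ be the unit tangent bundle of a closed hyperbolic surface, and let $f$ generate the geodesic flow. This flow is Anosov and structurally stable [2]. For small $\eta$, the flow of (1.1) on the attractor in Theorem 4.1(i) is therefore orbit equivalent to it. It has a dense orbit, dense periodic orbits and positive topological entropy.

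## 6. Relation to the stationary bifurcation

For $N=1$, formula (4.5) gives $g_{11}=-\omega_1$, where $\omega_1$ is the coefficient in [9, Theorem 1.1], recalled in [20, Section 6]. The reduced equation is then one-dimensional up to translations, and its solutions are monotone in $|A|$. This is why only stationary patterns arise in that setting.

The obstruction to a gradient structure can also be seen without any reduction. For positive $\ell$-periodic $u$, let
$$
\mathcal F(u)=\int_0^\ell\Big(\frac{(\partial_xu)^2}{2u}+\frac\mu2\,u\,(\phi*u)-\mu u\Big)dx .
$$
The last two terms form MacArthur's functional [21]. Multiplying (1.1) by $\partial_tu/u$ and using that $\phi$ is even, we obtain
$$
\frac{d}{dt}\mathcal F(u)=-\int_0^\ell\frac{(\partial_tu)^2}{u}\,dx+\frac12\int_0^\ell\frac{(\partial_xu)^2}{u^2}\,\partial_tu\,dx . \tag{6.1}
$$
The cubic term has no sign, and it sustains the motion found in Sections 3 and 4.

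For a wave $u(x-ct)$, the right-hand side of (6.1) equals
$$
-c\int_0^\ell\Big(c+\frac{u'}{2u}\Big)\frac{u'^2}{u}\,dx.
$$
A non-constant periodic wave with $c>0$ must therefore satisfy $u'/u<-2c$ somewhere. We now show that this cannot happen at the speed of a front.

## 7. On nonexistence of oscillating wakes

Travelling waves of (1.1) satisfy
$$
u''+cu'+\mu u(1-\phi*u)=0,\qquad x\in\mathbb R. \tag{7.1}
$$
The following theorem needs no condition on $\hat\phi$ or on the size of $\mu$.

**Theorem 7.1.** *Let $\phi$ satisfy (A1), and let $\mu>0$ and $c\ge2\sqrt\mu$. Every bounded non-negative solution of (7.1) other than $0$ and $1$ satisfies*
$$
u(-\infty)=1,\qquad u(+\infty)=0,\qquad \int_{\mathbb R}\frac{u'^2}{u}\,dx\le\frac{2\mu}{3c}.
$$

The proof in [1] tests (7.1) with $u'$. We test with $u'/u$ and combine this with a one-sided bound on $u'/u$, of a kind used for instance in [14].

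*Proof.* If $u$ vanishes at a point, then so does $u'$, and $u\equiv0$ by uniqueness for linear ordinary differential equations. So $u>0$. Both $u$ and $u''+cu'$ are bounded, hence so is $u'$. By (7.1), $u''$ and $u'''$ are bounded as well. Taylor's formula and $u\ge0$ give
$$
u'^2\le2\|u''\|_\infty\,u. \tag{7.2}
$$

*Step 1: a lower bound for $u'/u$.* Since $c\ge2\sqrt\mu$, the polynomial $\lambda^2-c\lambda+\mu$ has real roots $0<\lambda_1\le\lambda_2$, and $\lambda_1\le c/2$. The bounded function $z=u'+\lambda_1u$ satisfies
$$
z'+\lambda_2z=u''+cu'+\mu u=\mu u\,(\phi*u)\ge0 .
$$
Thus $e^{\lambda_2x}z$ is non-decreasing and tends to $0$ at $-\infty$. It follows that $z\ge0$, and so
$$
\frac{u'}{u}\ge-\frac c2. \tag{7.3}
$$

*Step 2: a monotone quantity.* Define
$$
E(x)=\frac12\int_{\mathbb R}\phi(\xi)\Big(u(x)u(x+\xi)-\int_{x-\xi}^{x}u(y)\,u'(y+\xi)\,dy\Big)d\xi .
$$
This function is bounded, because $\phi$ has a finite first moment. Differentiating and using that $\phi$ is even, we find
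$$
E'(x)=\frac{u'(x)}2\int_{\mathbb R}\phi(\xi)\big(u(x+\xi)+u(x-\xi)\big)\,d\xi=u'(x)\,(\phi*u)(x).
$$
By (7.2), the function
$$
\mathcal H=\mu E-\mu u-\frac{u'^2}{2u}
$$
is bounded too. We multiply (7.1) by $u'/u$ and use the identity
$$
\frac{u''u'}{u}=\Big(\frac{u'^2}{2u}\Big)'+\frac{u'^3}{2u^2}.
$$
Together with (7.3), this yields
$$
\mathcal H'=\Big(c+\frac{u'}{2u}\Big)\frac{u'^2}{u}\ \ge\ \frac{3c}4\,\frac{u'^2}{u}. \tag{7.4}
$$

*Step 3: the limits.* Since $\mathcal H$ and $u$ are bounded, (7.4) shows that $u'\in L^2(\mathbb R)$. As $u''$ and $u'''$ are bounded, both $u'$ and $u''$ tend to $0$ at $\pm\infty$. By dominated convergence, $\phi*u-u\to0$ there as well. Equation (7.1) now gives $u(1-u)\to0$. By continuity, $u$ has limits $u_\pm\in\{0,1\}$ at $\pm\infty$.

We also have $u'^2/u\to0$. This is clear if the limit of $u$ is $1$, and it follows from (7.2) if the limit is $0$. By dominated convergence, $E\to\frac12u_\pm^2$. Therefore
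$$
\mathcal H(\pm\infty)=\mu\Big(\frac{u_\pm^2}{2}-u_\pm\Big)=\begin{cases}0,&u_\pm=0,\\ -\mu/2,&u_\pm=1.\end{cases}
$$
The only constant solutions are $0$ and $1$, so $u$ is not constant. By (7.4), $\mathcal H(+\infty)>\mathcal H(-\infty)$. This forces $u_-=1$ and $u_+=0$. Integrating (7.4) gives the stated bound. ∎

It is proved in [4] that fronts in the sense of (1.2) exist if and only if $c\ge2\sqrt\mu$, provided that $\phi$ is a $C^1$ probability density with bounded derivative and finite second moment, and $\phi(0)>0$. Combining this with Theorem 7.1 gives the following.

**Corollary 7.2.** *Let $\phi$ be even and satisfy these hypotheses, and let $\mu>0$. Every travelling front connects $0$ to $1$. Such a connection exists for each $c\ge2\sqrt\mu$, including the minimal speed, whether or not $1$ is Turing unstable.*

Applying Theorem 7.1 to $u(x)$ or to $u(-x)$ gives a speed limit for patterns.

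**Corollary 7.3.** *Under (A1), every non-constant positive periodic travelling wave of (1.1) has speed $|c|<2\sqrt\mu$.*

By Theorem 3.1, this conclusion cannot be strengthened to $c=0$. We do not know whether the constant $2$ in Corollary 7.3 is optimal, or whether the front of a given speed is unique.
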